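\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vp}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}

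\title{Noise prevents the dry-out of unstable thin liquid films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A thin liquid film hanging from a ceiling drains into droplets, and its minimal height tends to zero. We prove that arbitrarily weak noise stops this process. For the Stratonovich stochastic thin-film equation with mobility exponent $n\in(2,5)$, a destabilizing gravitational or thermocapillary force, and any non-zero, homogeneous, spatially regular noise, we construct solutions for which a negative power of the minimal height has almost surely bounded time averages. All moments of their energy and entropy are bounded uniformly in time, and their long-time statistics are given by stationary solutions with strictly positive profiles. Weak slippage and the no-slip case $n=3$ are included, no repulsive potential is needed, and the statement fails for $n=2$. The main idea is to correct an $\alpha$-entropy by a non-local interaction functional. This reveals a dissipation due to the nonlinear noise, which the entropy alone does not see.
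\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

This article concerns the long-time behavior of the stochastic thin-film equation
\begin{equation}\label{STFE}
\partial_t u=-\partial_x\bigl(u^n\partial_x(\partial_x^2u-\Phi'(u))\bigr)+\partial_x\bigl(u^{\frac n2}\mathcal W\bigr)
\end{equation}
on the torus $\TT=\mathbb R/\ZZ$. Here $u\ge0$ is the height of a viscous film, and the Gaussian field $\mathcal W$ models thermal fluctuations \cite{DMS,GMR}. The exponent $n$ encodes the friction at the substrate, with $n=3$ for no slip and $n\in(2,3)$ for weak slippage. The potential $\Phi$ describes forces other than surface tension. Our main examples are
\begin{equation}\label{examples}
\Phi''(r)=-B\qquad\text{and}\qquad \Phi''(r)=g-\frac{\mathrm{Ma}}{r(1+r)^2}.
\end{equation}
The first describes a film below a ceiling. The second describes, for $n=3$, a film on a heated plate \cite{BHJ}.

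These forces can destabilize the flat film. Without noise, the liquid then collects in droplets and the layer between them becomes ever thinner. We call this \emph{dry-out}. Its asymptotic description goes back to \cite{Hammond}. Global weak solutions of long-wave unstable equations were constructed in \cite{BP}, convergence to a droplet with a dry region was proved for a film on a cylinder in \cite{BCS}, and thermocapillary steady states which touch the substrate were found in \cite{BHJ}. Dry-out takes place as $t\to\infty$ and should be distinguished from rupture in finite time. For $\Phi=0$ and no noise, the latter was recently excluded for $n\ge\frac{87}{38}$ in \cite{HJ}.

The analysis of \eqref{STFE} with spatially correlated noise began in \cite{FG}, where a singular repulsive potential keeps the film positive. Under such an assumption the equation is globally well-posed \cite{AS}. Without a potential, martingale solutions to the Stratonovich equation were obtained for $n=2$ in \cite{GG}, for $n\in[\frac83,4)$ in \cite{DGGG}, and for $n\in(2,3)$ by Sauerbrey in \cite{Sau}, which is our starting point. Initial values without full support are treated in \cite{DGGS,Sau} and, with a stronger correction term, in \cite{GK}. The estimates in these works hold on finite time intervals. The long-time behavior has been studied for noise which is linear in $u$, see \cite{KMMS}. For space-time white noise, an equilibrium dynamics was constructed in \cite{GOS}. There, positivity at a fixed time is a property of the explicit Gibbs measure. No such measure is available for correlated noise.

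This leaves open what the nonlinear noise does to a film in the long run. In simulations of dewetting, noise speeds up the first appearance of holes \cite{GMR}, and in the known entropy estimates it appears only as a source. We show that its lasting effect is the opposite one: however weak it is, it prevents dry-out.

\subsection{Relevant a-priori estimates}\label{SS_apriori}
Without noise, \eqref{STFE} dissipates the \emph{energy}
\[
\cE(u)=\int_\TT \tfrac12u_x^2+\Phi(u)\,dx .
\]
Small heights are controlled by the \emph{$\alpha$-entropies} of \cite{BF,BBD}, which we parametrize by $G''(r)=r^{-n-\kappa}$ with $\kappa\ge0$ small. For homogeneous Stratonovich noise they formally satisfy
\begin{equation}\label{formal}
d\int G(u)\,dx\le\Bigl(-c\int u^{-\kappa}u_{xx}^2\,dx-\int u^{-\kappa}\Phi''(u)u_x^2\,dx+C\int u^{-\kappa}\,dx\Bigr)dt+d\cM
\end{equation}
with a local martingale $\cM$. The dissipation in \eqref{formal} is finite on a droplet with zero contact angle and a dry region, while the entropy of such a droplet is infinite. Thus \eqref{formal} allows the entropy to grow forever, even if $\Phi=0$. To exclude this we need a dissipation which blows up as $\min u\to0$.

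\subsection{Result}
We assume that $\Phi\in C^\infty(0,\infty)$ satisfies
\begin{equation}\label{AssPhi}
|\Phi''(r)|\le B_0+B_1r^{-1},\qquad r>0,
\end{equation}
which covers $\Phi=0$ and \eqref{examples}. As in \cite{DGGG,Sau}, let $e_0=1$, $e_k=\sqrt2\cos(2\pi k\,\cdot)$ for $k\ge1$ and $e_k=\sqrt2\sin(2\pi k\,\cdot)$ for $k\le-1$. We put $\sigma_k=\lambda_ke_k$ and $\mathcal W=\sum_k\sigma_k\dot\beta^{(k)}$ with independent Brownian motions $\beta^{(k)}$, and assume
\begin{equation}\label{AssNoise}
\lambda_k=\lambda_{-k},\qquad 0<\sum_{k\in\ZZ}\lambda_k^2(1+k^4)<\infty .
\end{equation}
The noise enters our estimates through
\[
a=\sum_k\lambda_k^2,\qquad S=\sum_k\|\sigma_k\|_{C^2(\TT)}^2,\qquad \Lambda=\frac{S+B_1^2}{a}\ge1 .
\]
With $F_0(r)=r^{n/2}$, the Stratonovich interpretation of \eqref{STFE} has the It\^o form
\begin{equation}\label{Ito}
du=\partial_x\Bigl(-F_0^2(u)\bigl(u_{xxx}-\Phi''(u)u_x\bigr)+\frac a2F_0'(u)^2u_x\Bigr)dt+\sum_k\partial_x(\sigma_kF_0(u))\,d\beta^{(k)} .
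\end{equation}
We extend $F_0^2\Phi''$ continuously by $0$ to $r=0$, and use the solution concept of \cite{DGGG,Sau} on the time interval $[0,\infty)$.

\begin{defi}\label{Def}
A weak martingale solution to \eqref{Ito} is a non-negative, adapted, weakly continuous $H^1(\TT)$-valued process $u$, defined on a filtered probability space which satisfies the usual conditions and carries independent Brownian motions $\beta^{(k)}$, such that for all $T>0$:
\begin{enumerate}[label=(\roman*)]
\item $\EE[\sup_{t\le T}\|u(t)\|_{H^1}^2]<\infty$;
\item $u_{xxx}$ exists weakly on $\{u>0\}$, and $\EE\bigl[\|\one_{\{u>0\}}F_0(u)u_{xxx}\|^2_{L^2([0,T]\times\TT)}\bigr]<\infty$;
\item for every $\vp\in C^\infty(\TT)$, almost surely for all $t\le T$,
\begin{align*}
\int_\TT (u(t)-u(0))\vp\,dx={}&\int_0^t\!\!\int_{\{u>0\}}\Bigl(F_0^2(u)\bigl(u_{xxx}-\Phi''(u)u_x\bigr)-\frac a2F_0'(u)^2u_x\Bigr)\vp'\,dx\,ds\\
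&-\sum_k\int_0^t\!\!\int_\TT\sigma_kF_0(u)\vp'\,dx\,d\beta^{(k)} .
\end{align*}
\end{enumerate}
It is called stationary if the law of $u(t+\cdot)$ does not depend on $t\ge0$.
\end{defi}

\begin{thm}\label{Thm}
Let $n\in(2,5)$ and assume \eqref{AssPhi} and \eqref{AssNoise}. Let $u_0\in H^1(\TT)$ be non-negative, with mass $M=\int_\TT u_0\,dx$ and with $\int_\TT u_0^{2-n-\kappa_0}\,dx<\infty$ for some $\kappa_0>0$. Then there are $\kappa>0$, $C_*<\infty$ and a weak martingale solution to \eqref{Ito} with $u(0)=u_0$ such that
\begin{equation}\label{Main1}
\limsup_{T\to\infty}\frac1T\int_0^T\Bigl(\min_\TT u(t)\Bigr)^{-\kappa}dt\le\frac{C_*}{a}\qquad\text{almost surely,}
\end{equation}
and
\begin{equation}\label{Main2}
\sup_{t\ge0}\EE\Bigl[\int_t^{t+1}\Bigl(\min_\TT u(s)\Bigr)^{-\kappa}ds\Bigr]<\infty .
\end{equation}
Moreover, for every $p\in[1,\infty)$,
\begin{equation}\label{Main3}
\sup_{t\ge0}\EE\Bigl[\sup_{[t,t+1]}\Bigl(\|u\|_{H^1}+\int_\TT u^{2-n}dx\Bigr)^p+\Bigl(\int_t^{t+1}\!\!\int_\TT u_{xx}^2+\one_{\{u>0\}}F_0^2(u)u_{xxx}^2\,dx\,ds\Bigr)^p\Bigr]<\infty .
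\end{equation}
The exponent $\kappa$ depends only on $n$, $\kappa_0$ and $\Lambda$. The constant $C_*$ depends only on $n$, $M$, $B_0$, $B_1$ and an upper bound for $S$.
\end{thm}

By \eqref{Main1}, the asymptotic fraction of time during which the film is anywhere thinner than $r$ is at most $C_*r^\kappa/a$. If $B_1=0$, as for gravity, then $\kappa$ and $C_*$ need not be changed when all $\lambda_k$ are multiplied by a small factor. The noise thus sustains a wetting layer whose thickness is at least of order $a^{1/\kappa}$ most of the time.

\begin{thm}\label{ThmStat}
Let $u$ be the solution from Theorem \ref{Thm}. The probability measures
\[
\mu_T=\frac1T\int_0^T\operatorname{Law}\bigl(u(t+\cdot)\bigr)\,dt
\]
on $C([0,\infty)\times\TT)$ have a weakly convergent subsequence along every sequence $T\to\infty$. Each limit is the law of a stationary weak martingale solution $\bar u$ of mass $M$, which satisfies \eqref{Main3} and
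\[
\EE\Bigl[\Bigl(\min_\TT\bar u(t)\Bigr)^{-\kappa}\Bigr]\le\frac{C_*}a,\qquad t\ge0 .
\]
In particular, for each $t$ the profile $\bar u(t)$ is almost surely strictly positive.
\end{thm}

To our knowledge, both theorems are new also for $\Phi=0$, the equation of \cite{DGGG,Sau}. We do not prove uniqueness, we do not exclude that the film touches the substrate on a null set of times, and our exponent $\kappa$ is small and presumably not optimal.

\subsection{Comparison with the deterministic equation}
A positive steady state is a function $v>0$ on $\TT$ for which $v_{xx}-\Phi'(v)$ is constant. The following is a standard consequence of energy dissipation, compare \cite{BCS}.

\begin{prop}\label{PropDet}
Let $n\ge2$, assume \eqref{AssPhi}, and let $\lambda_k=0$ for all $k$. Let $u$ be a deterministic solution in the sense of Definition \ref{Def} which obeys the energy inequality
\[
\cE(u(t))+\int_0^t\!\!\int_{\{u>0\}}u^n\bigl(u_{xxx}-\Phi''(u)u_x\bigr)^2dx\,ds\le\cE(u_0),\qquad t\ge0 .
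\]
If no positive steady state of mass $M$ has energy at most $\cE(u_0)$, then $\min_\TT u(t)\to0$ as $t\to\infty$. For $\Phi(r)=-Br^2/2$ this hypothesis holds whenever $\cE(u_0)<\cE(M)$.
\end{prop}

For example, take $n=3$, $B>4\pi^2$ and $u_0=M+\epsilon\cos(2\pi x)$ with $0<\epsilon<M$. Then $\cE(u_0)-\cE(M)=\epsilon^2(4\pi^2-B)/4<0$. The left-hand side of \eqref{Main1} is therefore infinite without noise, while it is almost surely finite for every noise satisfying \eqref{AssNoise}.

\begin{rem}
The nonlinearity of the noise is essential. Let $n=2$ and let only $\lambda_0$ be non-zero. Then It\^o's formula shows that solutions to \eqref{Ito} have the form $v(t,x+\lambda_0\beta^{(0)}(t))$, where $v$ solves the equation without noise. In the situation of Proposition \ref{PropDet}, the film dries out just as it does without noise.
\end{rem}

\subsection{Strategy of the proof}
The noise transports the level set $\{u=\xi\}$ with a random velocity proportional to $F_0'(\xi)$. If $n\ne2$, different level sets therefore diffuse relative to each other. If $\min u$ is small, many levels are present, and they are constantly driven into each other. Surface tension must resolve the resulting steep slopes, which costs entropy. To quantify this, we introduce
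\[
\cQ(u)=\iint\omega(x-y)\iint_{\{u(x)<\xi<\eta<u(y)\}}K(\xi,\eta)\,d\xi\,d\eta\,dx\,dy,
\]
where $\omega(z)\approx|z|^{-1/2}$ is convex away from $0$, and $K$ is $G''$ localized to comparable heights. By convexity, the It\^o drift of $\cQ$ contains a positive term $\cN$. On the other hand, $\cQ$ is bounded by the entropy, and its change under surface tension is bounded by the dissipation in \eqref{formal}. Hence, for small $\theta>0$, the functional $\int G(u)\,dx-\theta\cQ(u)$ is comparable to the entropy and has the additional dissipation $\theta\cN$, up to a constant factor.

It remains to beat the source term in \eqref{formal}, which is of the same order in the noise as $\cN$ and has no small prefactor. We prove that
\[
(\min u)^{-\kappa}\le 2M^{-\kappa}+C\kappa\,\cN/a
\]
with $C$ independent of $\kappa$. The factor $\kappa$ appears because about $1/\kappa$ dyadic levels contribute comparably to $\cN$. We therefore choose first $\theta$ and then $\kappa$ small.

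Several ingredients come from elsewhere. Functionals like $\cQ$ are descendants of Varadhan's interaction potential. They were used for the regularity of conservation laws in \cite{GP}, in a stochastic setting in \cite{Kar}, and for the Kuramoto--Sivashinsky equation in \cite{GJO}. The transport of level sets underlies the kinetic theory of \cite{LPS}, and the decay it causes for stochastic conservation laws was proved in \cite{GS}. That a deterministic shear can saturate the Rayleigh--Taylor instability of a film by steepening was predicted in \cite{BFLS}. Finally, we control the energy production of the noise by an $\alpha$-entropy dissipation, following \cite{Sau,AS}.

\subsection{Notation}
Integrals in $x,y,z$ extend over $\TT$, and $|z|\le\frac12$ is the distance from $z$ to $0$. We write $A\lesssim B$ if $A\le CB$, and $A\eqsim B$ if also $B\lesssim A$. Unless further dependencies are stated or given as subscripts, constants depend only on $n$. In particular, they do not depend on the parameters $\delta$, $\kappa$ and $\ell$ below. By \eqref{AssNoise},
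\begin{equation}\label{cov}
\sum_k\sigma_k(x)\sigma_k(y)=\cC(x-y),\qquad \cC(z)=\sum_k\lambda_k^2\cos(2\pi kz),
\end{equation}
so that $|\cC|\le\cC(0)=a$, $\sum_k\sigma_k\sigma_k'=0$ and $|\cC'(z)|\le S|z|$. The sums $b=\sum_k(\sigma_k')^2$ and $\tilde b=\sum_k(\sigma_k'')^2$ are constant and at most $S$.

\section{Organization of the manuscript}
Section \ref{S_fun} defines the regularized mobility and all functionals. Section \ref{S_main} contains the main argument and ends with the proofs of Theorems \ref{Thm} and \ref{ThmStat}. A probabilistic lemma and Proposition \ref{PropDet} are proved in Section \ref{S_omitted}. The functional inequalities behind the argument are proved in Appendix \ref{AppA}, and the action of the noise on $\cQ$ is computed in Appendix \ref{AppB}.

\section{Approximate mobilities and functionals}\label{S_fun}
Throughout, $\delta\in(0,1)$, $\kappa\in(0,\frac14]$ and $\ell\in(0,\frac12]$. In the spirit of \cite{BF,Sau}, we strengthen the degeneracy of the mobility by setting
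\[
F(r)=F_\delta(r)=\frac{r^{\frac n2+2}}{(r+\delta)^2}.
\]
With $\chi=\delta/(r+\delta)\in(0,1)$ we compute
\begin{equation}\label{Fprop}
\frac{rF'(r)}{F(r)}=\frac n2+2\chi,\qquad \frac{r^2F''(r)}{F(r)}=\frac{n(n-2)}4+2(n-2)\chi+6\chi^2 .
\end{equation}
Since $n>2$, this gives $rF'\eqsim r^2F''\eqsim F$. Moreover, $F\le F_0$, and $F\ge F_0/4$ on $[\delta,\infty)$. We define
\[
G(r)=\int_r^\infty(\xi-r)\frac{\xi^{-\kappa}}{F^2(\xi)}\,d\xi,\qquad P(r)=\int_r^\infty G''(\xi)F(\xi)\,d\xi .
\]
By \eqref{Fprop}, $s^{n/2}\le F(sr)/F(r)\le s^{n/2+2}$ for $s\ge1$. Consequently,
\begin{equation}\label{Gprop}
G(r)\eqsim r|G'(r)|\eqsim r^2G''(r)=\frac{r^{2-\kappa}}{F^2(r)},\qquad P^2(r)\lesssim r^{-\kappa}G(r).
\end{equation}

The spatial kernel is $\omega(z)=|z|^{-1/2}(1-|z|/\ell)_+^3$. Its derivatives are always taken pointwise on $\TT\setminus\{0\}$. For $0<z<\ell$ and $\zeta=1-z/\ell$ they are
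\[
\omega'=-\tfrac12z^{-\frac32}\zeta^3-3\ell^{-1}z^{-\frac12}\zeta^2,\qquad
\omega''=\tfrac34z^{-\frac52}\zeta^3+3\ell^{-1}z^{-\frac32}\zeta^2+6\ell^{-2}z^{-\frac12}\zeta .
\]
Hence $\omega''\ge0$ and, for $j=0,1,2$,
\begin{equation}\label{omega}
|\omega^{(j)}|\lesssim|z|^{-\frac12-j},\quad \omega+|z||\omega'|\lesssim\ell^2\omega'',\quad(\omega')^2\lesssim\omega\omega'',\quad \omega''\gtrsim|z|^{-\frac52}\one_{\{|z|\le\ell/2\}} .
\end{equation}
The kernel in the height variables is
\[
K(\xi,\eta)=G''(\xi)\phi(s),\qquad s=\log(\eta/\xi),\qquad\phi(s)=s_+^3(1-s)_+^3 .
\]
It is of class $C^2$ on $(0,\infty)^2$, and \eqref{Fprop} yields
\begin{equation}\label{Kprop}
|\partial_\xi^i\partial_\eta^jK|\lesssim\xi^{-i-j}G''(\xi)\,s^{3-i-j}\one_{\{0<s<1\}},\qquad i+j\le2 .
\end{equation}

For positive $u\in C(\TT)$ and a function $h=h(x,y,\xi,\eta)$ we abbreviate
\[
\langle h\rangle_u=\iint\iint_{\{u(x)<\xi<\eta<u(y)\}}h\,d\xi\,d\eta\,dx\,dy .
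\]
Inside this bracket, $\omega$ is evaluated at $z=x-y$, and $s=\log(\eta/\xi)$. If $u$ is Lipschitz, the inner domain has area $O(|z|^2)$, so that $\langle|z|^{-5/2}\rangle_u<\infty$. With
\[
A_k=\sigma_k(y)F'(\eta)-\sigma_k(x)F'(\xi)
\]
our functionals are
\begin{align*}
\cG(u)&=\int G(u)\,dx, & \cQ(u)&=\langle\omega K\rangle_u, & V(u)&=(\min u)^{-\kappa},\\
\cD(u)&=\int u^{-\kappa}u_{xx}^2\,dx, & \cN(u)&=\sum_k\langle\omega''A_k^2K\rangle_u,\\
\cJ(u)&=\int u^{-\kappa-2}u_x^4\,dx, & \Gamma(u)&=\langle\omega''\xi^{-2-\kappa}s^2\phi(s)\rangle_u .
\end{align*}
We record some elementary relations. Since $\int_0^\infty K(\xi,\eta)\,d\eta\lesssim\xi G''(\xi)$, \eqref{Gprop} gives
\begin{equation}\label{QG}
0\le\cQ\lesssim\cG .
\end{equation}
For $0<s<1$, we have by \eqref{cov} and \eqref{Fprop} that
\[
\sum_kA_k^2\ge a\bigl(F'(\eta)-F'(\xi)\bigr)^2\gtrsim a\,\xi^{-2}F^2(\xi)s^2,
\]
and therefore
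\begin{equation}\label{NGamma}
\cN\gtrsim a\Gamma .
\end{equation}
For positive $u\in H^2(\TT)$, integration by parts and the Cauchy--Schwarz inequality show
\begin{equation}\label{JD}
\int u^{-\kappa-1}u_x^2u_{xx}\,dx=\frac{1+\kappa}3\cJ,\qquad \cJ\le\frac9{(1+\kappa)^2}\cD .
\end{equation}
Suppose in addition that $\int u\,dx\le M+1$. Estimating the oscillations of $u^{(2-\kappa)/4}$ and $u^{3/2}$ by the $L^1$-norms of their derivatives, we get
\begin{equation}\label{sup}
\|u\|_\infty^{2-\kappa}\lesssim_M1+\cD,\qquad\|u\|_\infty^3\lesssim_M1+\|u_x\|_{L^2}^2 .
\end{equation}
As $\int u^{2\pm\kappa}dx\lesssim_M\|u\|_\infty^{1\pm\kappa}$, it follows that
\begin{equation}\label{low}
\int u^{2-\kappa}dx\lesssim_M1+\cD^{\frac12},\qquad \|u_x\|_{L^2}^2\le\cJ^{\frac12}\Bigl(\int u^{2+\kappa}dx\Bigr)^{\frac12}\lesssim_M1+\cD .
\end{equation}

\section{Construction of solutions}\label{S_main}
We first solve a regularized equation, then derive estimates which are uniform in $\delta$ and in time, and finally let $\delta\searrow0$.

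\subsection{The regularized equation}
Consider
\begin{equation}\label{Reg}
du=\partial_x\Bigl(-F^2(u)\bigl(u_{xxx}-\Phi''(u)u_x\bigr)+\frac a2F'(u)^2u_x\Bigr)dt+\sum_k\partial_x(\sigma_kF(u))\,d\beta^{(k)}
\end{equation}
with $F=F_\delta$ and $u(0)=u_0+\delta$. We use \cite[Theorem 1.6 and Proposition 1.8]{AS}, with the parameters $(2,0,1,2)$ in the notation of that paper. These results apply to equations of this form with coefficients that are smooth on $(0,\infty)$, a positive mobility, $S<\infty$, and a strictly positive initial value in $H^1(\TT)$. They provide a unique maximal solution $u_\delta$ with lifetime $\tau>0$ and stopping times $\tau_l\nearrow\tau$ such that, on bounded subintervals of $[0,\tau_l]$, the solution is bounded away from $0$ and belongs to $C_tH^1_x\cap L^2_tH^3_x$. Moreover, for $0<\epsilon<T$,
\begin{equation}\label{blowup}
\PP\Bigl(\epsilon<\tau<T,\ \sup_{[\epsilon,\tau)}\|u_\delta\|_{H^1}<\infty,\ \inf_{[\epsilon,\tau)\times\TT}u_\delta>0\Bigr)=0 .
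\end{equation}
The mass of $u_\delta$ is $M+\delta$. Note that $u_\delta$ does not depend on $\kappa$ or $\ell$.

Let $H$ be a functional with $L^2$-gradient $DH$, and let $u\in H^3(\TT)$ be positive. We write
\[
\cA H=\int(\partial_xDH)F^2(u)\bigl(u_{xxx}-\Phi''(u)u_x\bigr)dx,\qquad \cX_kH=\int DH\,\partial_x(\sigma_kF(u))\,dx
\]
for the derivatives of $H$ along the deterministic and the noise vector fields. For $H\in\{\cG,\cQ,\cE\}$, It\^o's formula reads
\begin{equation}\label{ItoH}
dH(u_\delta)=\Bigl(\cA H+\frac12\sum_k\cX_k^2H\Bigr)(u_\delta)\,dt+\sum_k\cX_kH(u_\delta)\,d\beta^{(k)},\qquad t<\tau .
\end{equation}
To justify it, mollify $u_\delta$ in space and pass to the limit. This is possible because $\cG$, $\cQ$ and $\int\Phi(u)\,dx$ are $C^2$ on the set of positive functions in $H^1(\TT)$, their gradients map this set continuously into $H^1(\TT)$, and the drift in \eqref{Reg} is locally in $L^2_tH^{-1}_x$. For $\cQ$ this uses only $\omega\in L^1(\TT)$. For $\|u_x\|_{L^2}^2$ one uses $u_\delta\in L^2_tH^3_x$.

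\subsection{\texorpdfstring{$\delta$}{delta}-uniform estimates}
From now on $\ell=\ell(n,\Lambda)$ is the number given by Lemma \ref{LemNoise}. The following inequality is the core of the article.

\begin{prop}[Corrected entropy inequality]\label{PropKey}
There are $\theta_0,C_0>0$, depending only on $n$, with the following property. For every $\theta\in(0,\theta_0]$ there are $\kappa_\theta=\kappa_\theta(n,\Lambda)\in(0,\frac14]$ and $C_\theta<\infty$ such that, for $\kappa\le\kappa_\theta$, the functionals
\[
\cH=\cG-\theta\cQ,\qquad Z=\frac{\cD}5+\frac{\theta\cN}8+\frac{(S+B_1^2)\max\{1,M^{-1}\}}{\theta}
\]
satisfy
\begin{gather}
\tfrac12\cG\le\cH\le\cG,\qquad aV\le Z,\label{Key1}\\
\cA\cH+\frac12\sum_k\cX_k^2\cH\le C_\theta-Z,\qquad\sum_k(\cX_k\cH)^2\le C_0\theta\,\cH Z\label{Key2}
\end{gather}
at every positive $u\in H^3(\TT)$ with mass in $[M,M+1]$. The constant $C_\theta$ depends only on $\theta$, $n$, $M$, $B_0$, $B_1$ and an upper bound for $S$.
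\end{prop}

\begin{proof}
The first part of \eqref{Key1} follows from \eqref{QG} if $\theta_0$ is small. Put $\bar M=\max\{1,M^{-1}\}$. By Lemma \ref{LemCoerc} and \eqref{NGamma}, we have $aV\le2a\bar M+C_\ell\kappa\cN$. We choose $\kappa_\theta$ such that $\Lambda C_\ell\kappa_\theta\le\theta^2$. Then
\begin{equation}\label{absorb}
(S+B_1^2)V\le2(S+B_1^2)\bar M+\theta^2\cN\le8\theta Z .
\end{equation}
Since $a\le S$, this completes \eqref{Key1} for $\theta_0\le\frac18$.

For small $\theta_0$, Lemma \ref{LemDet}, Young's inequality, \eqref{AssPhi} and \eqref{low} give
\[
\cA\cH\le-\frac{\cD}4+C\int u^{2-\kappa}\Phi''(u)^2dx\le-\frac{\cD}5+CB_1^2V+C_{B_0,M}.
\]
By Lemma \ref{LemNoise},
\[
\frac12\sum_k\cX_k^2\cH\le-\frac{\theta\cN}4+CSV,\qquad\sum_k(\cX_k\cH)^2\lesssim(\theta^2\cN+SV)\cG .
\]
Here $C$ depends only on $n$. Inserting \eqref{absorb} and requiring $C\theta_0\le\frac18$, we obtain \eqref{Key2}.
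\end{proof}

To turn \eqref{Key2} into moment bounds we use the following lemma, which is a continuous-time relative of \cite{PR}. It is proved in Section \ref{S_omitted}.

\begin{lemma}[Moment bounds]\label{LemMom}
For every $p\ge4$ there is $\epsilon_p>0$ with the following property. Let $W\ge0$ be a continuous semimartingale and $Z\ge0$ a progressive process such that
\[
dW=\mu\,dt+d\cM,\qquad\mu\le C_1-Z,\qquad d\langle\cM\rangle\le\epsilon_pWZ\,dt,
\]
where $\cM$ is a continuous local martingale and $C_1\ge0$.
\begin{enumerate}[label=(\roman*)]
\item For $q\in[2,p]$ and bounded stopping times $\varsigma$,
\[
\EE\Bigl[\sup_{[\varsigma,\varsigma+1]}W^q+\Bigl(\int_\varsigma^{\varsigma+1}Z\,dt\Bigr)^q\,\Big|\,\mathfrak F_\varsigma\Bigr]\lesssim_p(W_\varsigma+C_1)^q .
\]
\item Suppose that, for a constant $w$, we have $W_0\le w$, and $Z\ge2(C_1+1)$ whenever $W\ge w$. Then
\[
\sup_{t\ge0}\EE\Bigl[\sup_{[t,t+1]}W^{p-2}+\Bigl(\int_t^{t+1}Z\,ds\Bigr)^{p-2}\Bigr]\lesssim_{p,C_1,w}1 .
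\]
\end{enumerate}
\end{lemma}

In the rest of this section, constants may depend on $p$ and on all data, but not on $\delta$, $l$, $t$ or $T$. We denote the energy dissipation by
\[
\cP(u)=\int F^2(u)\bigl(u_{xxx}-\Phi''(u)u_x\bigr)^2dx .
\]

\begin{lemma}[Energy estimate]\label{LemEnergy}
Let $\kappa\le\min\{\frac14,\frac{5-n}2\}$, $p\ge1$ and $t\ge0$. With $J=[t,t+1]\cap[0,\tau_l]$ and $I=[(t-1)_+,t+1]\cap[0,\tau_l]$, we have
\[
\EE\Bigl[\sup_J\|u_\delta\|_{H^1}^{2p}+\Bigl(\int_J\cP(u_\delta)\,ds\Bigr)^p\Bigr]\lesssim1+\EE\Bigl[\Bigl(\int_I\cD(u_\delta)\,ds\Bigr)^{\frac{6p}{5-n}}\Bigr].
\]
\end{lemma}

\begin{proof}
Write $u=u_\delta$. By \eqref{AssPhi}, $|\Phi(r)|\lesssim1+r^2$, and by conservation of mass, $\int u^2dx\lesssim1+\|u_x\|_{L^2}$. Thus $E=\cE(u)+C\eqsim1+\|u_x\|_{L^2}^2$ for a suitable constant $C$, and $E\lesssim1+\cD$ by \eqref{low}. We have $\cA\cE=-\cP$ and
\[
\sum_k(\cX_k\cE)^2=\sum_k\Bigl(\int\sigma_kF(u)\bigl(u_{xxx}-\Phi''(u)u_x\bigr)dx\Bigr)^2\le a\cP .
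\]
The It\^o expansion of $\frac12\|u_x\|_{L^2}^2$ is computed in \cite[Eq. (4.10)]{DGGG} and \cite[Appendix B]{Sau}, by integrations by parts which are valid for any smooth $F$. Since $\sum_k\sigma_k^2$ is constant, it gives, together with the contribution of $\Phi$,
\[
\frac12\sum_k\cX_k^2\cE=\int\frac a2F''(u)^2u_x^4+3bF'(u)^2u_x^2+\frac{\tilde b}2F^2(u)+\frac b2\Phi''(u)F^2(u)\,dx .
\]
By \eqref{Fprop} and \eqref{JD}--\eqref{low}, the right-hand side is bounded by a multiple of
\[
1+\int u^{n-4}u_x^4+u^n\,dx\lesssim1+\|u\|_\infty^{n-2+\kappa}(1+\cD)\lesssim E^\nu(1+\cD),\qquad\nu=1-\frac{5-n}6 .
\]
Let $\zeta(s)=\min\{1,s-t+1\}$ if $t\ge1$, and $\zeta=1$ otherwise. Set
\[
U=\sup_I\zeta E+\int_I\zeta\cP\,ds,\qquad Y=1+\int_I\cD\,ds .
\]
We apply \eqref{ItoH} and the product rule to $\zeta E$. Since $\zeta'E\lesssim1+\cD$ and $\zeta E^\nu\le(\zeta E)^\nu$, we get $U\lesssim Y+U^\nu Y+\sup_I|\cM|$, with a local martingale $\cM$ whose quadratic variation is at most $aU$. After a further localization making $U$ bounded, the Burkholder--Davis--Gundy and Young inequalities yield $\EE[U^p]\lesssim\EE[Y^{p/(1-\nu)}]$.
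\end{proof}

\begin{lemma}[Global existence and uniform bounds]\label{LemUnif}
Almost surely $\tau=\infty$. Uniformly in $\delta$, the process $u_\delta$ satisfies \eqref{Main3} for every $p$, with $F_\delta$ in place of $F_0$. There are $\kappa$ and $C_*$, with the dependencies stated in Theorem \ref{Thm}, such that $u_\delta$ satisfies \eqref{Main2} uniformly in $\delta$ and, for $T\ge1$,
\begin{equation}\label{avg}
\EE\Bigl[\Bigl(a\int_0^TV(u_\delta)\,dt-C_*T\Bigr)_+^4\Bigr]\lesssim T^2 .
\end{equation}
\end{lemma}

\begin{proof}
Given $p\ge4$, we choose
\begin{equation}\label{choice}
\theta=\min\{\theta_0,\epsilon_p/C_0\},\qquad\kappa=\min\{\kappa_\theta,\kappa_0,\tfrac{5-n}2\},
\end{equation}
and put $W=\cH(u_\delta)$. Since $u_\delta(0)\ge\delta$, \eqref{Gprop} gives $W_0\lesssim1+\int u_0^{2-n-\kappa_0}dx$.

\textbf{Global existence.} By Proposition \ref{PropKey}, Lemma \ref{LemMom}(i) applies to $W$ stopped at $\tau_l$, with $Z(u_\delta)\one_{[0,\tau_l]}$ in the role of $Z$. We take $p$ large, iterate over unit intervals, use Lemma \ref{LemEnergy}, and let $l\to\infty$. This shows that $\cG(u_\delta)$ and $\|u_\delta\|_{H^1}$ are almost surely bounded on $[0,\tau\wedge T)$ for each $T$. We have $G(r)\gtrsim_\delta r^{-2}$ for $r\le1$, so that $\int u_\delta^{-2}dx$ is bounded as well. If $x_0$ is a minimum point, then
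\[
u_\delta(x)\le\min u_\delta+\|\partial_xu_\delta\|_{L^2}|x-x_0|^{\frac12}.
\]
As $|x-x_0|^{-1}$ is not integrable, $\min u_\delta$ stays away from $0$ on $[0,\tau\wedge T)$. Now \eqref{blowup} implies $\tau=\infty$.

\textbf{Uniform bounds.} By \eqref{Gprop}, uniformly in $\delta$,
\[
r^{2-n-\kappa}\lesssim G(r)\lesssim(1+r^{-1})^{n+3}.
\]
Together with \eqref{Key1}, this gives $W\lesssim(1+(Z/a)^{1/\kappa})^{n+3}$. Hence Lemma \ref{LemMom}(ii) applies with $w$ independent of $\delta$, and
\begin{equation}\label{unif}
\sup_{\delta,t}\EE\Bigl[\sup_{[t,t+1]}\cG(u_\delta)^{p-2}+\Bigl(\int_t^{t+1}Z(u_\delta)\,ds\Bigr)^{p-2}\Bigr]<\infty .
\end{equation}
Here $p$ is arbitrary. The exponent $\kappa$ depends on $p$, but $u_\delta$ does not. Thus \eqref{Main3} follows from \eqref{unif}, Lemma \ref{LemEnergy} and the inequalities
\begin{gather*}
\int u^{2-n}dx\lesssim1+\cG,\qquad\int u_{xx}^2\,dx\le\|u\|_\infty^\kappa\cD,\\
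\int F^2(u)u_{xxx}^2\,dx\lesssim\cP+(1+\|u\|_\infty^n)\|u_x\|_{L^2}^2 .
\end{gather*}

Finally, we fix $p=6$ in \eqref{choice} and set $C_*=C_\theta$. Then \eqref{Main2} follows from \eqref{unif} and \eqref{Key1}. Integrating \eqref{Key2} in time gives
\[
a\int_0^TV(u_\delta)\,dt-C_*T\le W_0+\cM_T,
\]
where $\cM$ is the martingale part of $W$. By \eqref{Key2} and \eqref{unif}, the increments of $\langle\cM\rangle$ over unit intervals are bounded in $L^2(\Omega)$. Therefore $\EE[\cM_T^4]\lesssim\EE[\langle\cM\rangle_T^2]\lesssim T^2$, which proves \eqref{avg}.
\end{proof}

\subsection{The limit \texorpdfstring{$\delta\searrow0$}{delta to zero}}
We keep the exponent $\kappa$ of Lemma \ref{LemUnif}, and give $C([0,\infty)\times\TT)$ the topology of locally uniform convergence.

\begin{lemma}[Compactness]\label{LemComp}
Let $\delta_j\to0$. Let $v_j$ be positive global solutions to \eqref{Reg} with $\delta=\delta_j$ and possibly random initial values. Suppose they satisfy \eqref{Main2} and \eqref{Main3}, with $F_{\delta_j}$ in place of $F_0$, uniformly in $j$. Then a subsequence converges in law in $C([0,\infty)\times\TT)$ to a weak martingale solution to \eqref{Ito} which satisfies \eqref{Main2} and \eqref{Main3}.
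\end{lemma}

\begin{proof}
By \eqref{Main3}, the equation and Kolmogorov's criterion, the $v_j$ are bounded in probability in
\[
L^\infty(0,T;H^1(\TT))\cap C^{\frac13}([0,T];H^{-1}(\TT))
\]
for each $T$. This space embeds compactly into $C([0,T]\times\TT)$. By the theorems of Prokhorov and Skorokhod, we may assume that $v_j\to v$ locally uniformly almost surely, and that the driving Brownian motions converge in the same way.

The quantities in \eqref{Main2} and \eqref{Main3} are lower semicontinuous along this sequence. For the third derivative, one sees this by taking weak limits on compact subsets of the open set $\{v>0\}$, where $F_{\delta_j}(v_j)\to F_0(v)$ uniformly. By Fatou's lemma, $v$ satisfies \eqref{Main2} and \eqref{Main3}. In particular, $v$ is weakly continuous in $H^1(\TT)$ and has properties (i) and (ii) of Definition \ref{Def}. Moreover, almost surely, $v(t)$ is strictly positive and belongs to $H^3(\TT)$ for almost every $t$.

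We apply the inequality $\|f_x\|_{L^4}^2\le3\|f\|_\infty\|f_{xx}\|_{L^2}$ to $f=v_j-v$. Together with \eqref{Main3}, it shows that $\partial_xv_j\to v_x$ in $L^4(\Omega\times[0,T]\times\TT)$. For $m=F_\delta^2$ or $m=F_0^2$, and for positive $f\in H^3(\TT)$,
\[
\int m(f)f_{xxx}\vp'\,dx=\int\tfrac12m''(f)f_x^3\vp'+\tfrac32m'(f)f_x^2\vp''+m(f)f_x\vp'''\,dx .
\]
This applies to $v_j(t)$ and to $v(t)$ for almost every $t$. By \eqref{Fprop} and $n>2$, the functions $F_\delta$, $F_\delta'$, $(F_\delta^2)''$ and $F_\delta^2\Phi''$ converge locally uniformly on $[0,\infty)$ to their counterparts with $F_0$. Hence the time-integrated drift of $\int v_j\vp\,dx$ converges in probability to the one in Definition \ref{Def}(iii).

Let $\cM_j$ be $\int(v_j-v_j(0))\vp\,dx$ minus this drift. It is a martingale with
\[
d\langle\cM_j\rangle=\sum_kh_{j,k}^2\,dt,\qquad d\langle\cM_j,\beta_j^{(k)}\rangle=h_{j,k}\,dt,\qquad h_{j,k}=-\int\sigma_kF_{\delta_j}(v_j)\vp'\,dx .
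\]
All moments are bounded. So the martingale property and these identities pass to the limit, with respect to the augmented filtration generated by $v$ and the limiting Brownian motions; compare \cite[Section 5]{DGGG}. Denote the limits by $\cM$ and $h_k$. Then $\cM-\sum_k\int h_k\,d\beta^{(k)}$ has zero quadratic variation, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm}]
By Lemmas \ref{LemUnif} and \ref{LemComp}, a sequence of the $u_\delta$ converges in law to a weak martingale solution $u$ with $u(0)=u_0$, which satisfies \eqref{Main2} and \eqref{Main3}. By Fatou's lemma it also satisfies \eqref{avg}. Thus, for $\epsilon>0$ and $T\in\mathbb N$,
\[
\PP\Bigl(a\int_0^TV(u)\,dt>(C_*+\epsilon)T\Bigr)\lesssim\epsilon^{-4}T^{-2}.
\]
The Borel--Cantelli lemma and the monotonicity of the integral in $T$ give \eqref{Main1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmStat}]
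Let $T_j\to\infty$, and let $s_j$ be uniformly distributed on $[0,T_j]$ and independent of the noise. For fixed $j$, the law of $u_\delta(s_j+\cdot)$ converges to $\mu_{T_j}$ along the sequence of $\delta$ used above. We can therefore choose $\delta_j\to0$ such that the law of $v_j=u_{\delta_j}(s_j+\cdot)$ has Prokhorov distance at most $1/j$ from $\mu_{T_j}$.

The process $v_j$ solves \eqref{Reg} with the Brownian motions $\beta^{(k)}(s_j+\cdot)-\beta^{(k)}(s_j)$. The bounds of Lemma \ref{LemUnif} are uniform in time, so Lemma \ref{LemComp} applies. Hence a subsequence of $\mu_{T_j}$ converges to the law of a weak martingale solution $\bar u$ of mass $M$. A time shift by $t$ changes $\mu_{T_j}$ by at most $2t/T_j$ in total variation, so $\bar u$ is stationary. Lastly, by stationarity, Fatou's lemma and \eqref{avg},
\[
\EE[V(\bar u(t))]=\EE\int_0^1V(\bar u)\,ds\le\liminf_{j\to\infty}\frac1{T_j}\EE\int_0^{T_j+1}V(u_{\delta_j})\,ds\le\frac{C_*}a.\qedhere
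\]
\end{proof}

\section{Proofs omitted in the previous sections}\label{S_omitted}

\begin{proof}[Proof of Lemma \ref{LemMom}]
Ad (i). Let $U=\sup_{[\varsigma,\varsigma+1]}W+\int_\varsigma^{\varsigma+1}Z\,dt$. Then
\[
U\le2\Bigl(W_\varsigma+C_1+\sup_{[\varsigma,\varsigma+1]}|\cM-\cM_\varsigma|\Bigr),\qquad\langle\cM\rangle_{\varsigma+1}-\langle\cM\rangle_\varsigma\le\epsilon_pU^2 .
\]
The Burkholder--Davis--Gundy inequality gives
\[
\EE[U^q|\mathfrak F_\varsigma]\lesssim_p(W_\varsigma+C_1)^q+\epsilon_p^{q/2}\,\EE[U^q|\mathfrak F_\varsigma].
\]
After localization, the last term can be absorbed if $\epsilon_p$ is small.

Ad (ii). We require in addition that $(p-1)\epsilon_p\le1$. Fix $s\ge0$. For $r\ge s$, the drift of $(W_r+r-s)^p$ is at most
\[
p(W_r+r-s)^{p-1}\bigl(C_1+1-\tfrac12Z_r\bigr),
\]
which is non-positive as long as $W_r\ge w$. Stopped at $\inf\{r\ge s:W_r<w\}$, this process is therefore a non-negative supermartingale.

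Now fix $t$ and put $s_j=(t-j)_+$. For $j=0,\dots,\lfloor t\rfloor$, let $E_j$ be the event that the last time in $[0,t]$ with $W\le w$ lies in $[s_{j+1},s_j]$. These events cover $\Omega$, since $W_0\le w$. Let $E_j'\in\mathfrak F_{s_j}$ be the larger event that $W\le w$ somewhere in $[s_{j+1},s_j]$. Applying (i) at the first such time, we find $\EE[W_{s_j}^p\one_{E_j'}]\lesssim_p(w+C_1)^p$. On $E_j$, the supermartingale started at $s=s_j$ is not stopped before time $t$. Thus
\[
\EE\bigl[(W_t+j)^p\one_{E_j}\bigr]\le\EE\bigl[W_{s_j}^p\one_{E_j'}\bigr]\lesssim_p(w+C_1)^p .
\]
Since $W_t^{p-2}\le j^{-2}(W_t+j)^p$ for $j\ge1$, summation over $j$ bounds $\EE[W_t^{p-2}]$ independently of $t$. We conclude by (i) with $\varsigma=t$ and $q=p-2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropDet}]
By the energy inequality, $u$ is bounded in $H^1(\TT)$ and $\partial_tu\in L^2(0,\infty;H^{-1}(\TT))$. Suppose that $\min u(t_j)\ge c>0$ for a sequence $t_j\to\infty$. Along a subsequence, $u(t_j)$ converges weakly in $H^1(\TT)$ to some $v\ge c$ with mass $M$ and $\cE(v)\le\cE(u_0)$. By interpolation, $u(t_j+\cdot)\to v$ uniformly on $[0,1]\times\TT$. The dissipation on $[t_j,t_j+1]$ tends to $0$, and the mobility is eventually bounded below there. Hence $\partial_x(v_{xx}-\Phi'(v))=0$, contrary to the hypothesis.

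If $\Phi(r)=-Br^2/2$, every positive steady state of mass $M$ solves $v_{xx}+B(v-M)=0$. Testing with $v-M$ shows $\cE(v)=\cE(M)$.
\end{proof}

\appendix

\section{Technical estimates on the functionals}\label{AppA}
For $v,w>0$ we write $d(v,w)=\min\{1,|\log(w/v)|\}$. We first show that the deterministic part of the equation changes $\cQ$ no faster than it dissipates $\cG$, up to a lower order term.

\begin{lemma}\label{LemDet}
Let $u\in H^3(\TT)$ be positive and $\Pi=\cD^{1/2}\bigl(\int u^{2-\kappa}\Phi''(u)^2dx\bigr)^{1/2}$. Then
\[
\cA\cG\le-\tfrac25\cD+3\Pi,\qquad|\cA\cQ|\lesssim\cD+\Pi .
\]
\end{lemma}

\begin{proof}
By \eqref{JD} and $\kappa\le\frac14$,
\[
\int u^{-\kappa}u_xu_{xxx}\,dx=-\cD+\frac{\kappa(1+\kappa)}3\cJ\le-\Bigl(1-\frac{3\kappa}{1+\kappa}\Bigr)\cD\le-\frac25\cD .
\]
Since also $\int u^{-\kappa}|\Phi''(u)|u_x^2\,dx\le3\Pi$, the first claim follows.

As $\omega$ is even, the gradient of $\cQ$ is
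\[
q(x)=\int\omega(x-y)\psi(u(x),u(y))\,dy,\qquad\psi(v,w)=\int_w^\infty K(\xi,v)\,d\xi-\int_0^wK(v,\eta)\,d\eta .
\]
In both integrals defining $\psi$, the variable $s$ ranges within $(0,d(v,w))$. Hence \eqref{Kprop} yields
\begin{equation}\label{psi}
|\partial_v^j\psi(v,w)|\lesssim v^{1-j}G''(v)\,d(v,w)^{4-j},\qquad j=0,1,2 .
\end{equation}
In particular, the integrand of $q$ is $C^2$ in $x$, also across $x=y$, and we may differentiate twice under the integral. Define
\[
\rho(x)=\int|z|^{-\frac52}d(u(x),u(x-z))^2dz,\qquad R=(u_x^2+u^2\rho)^{\frac12}.
\]
The Cauchy--Schwarz inequality gives $\int|z|^{-3/2}d(u(x),u(x-z))\,dz\lesssim\rho(x)^{1/2}$. With \eqref{omega} and \eqref{psi}, we obtain
\[
|q'|\lesssim G''(u)R,\qquad|q''|\lesssim G''(u)\bigl(u^{-1}R^2+|u_{xx}|\bigr).
\]
One integration by parts and \eqref{Fprop} now show
\begin{align*}
|\cA\cQ|&\le\int\bigl|\partial_x(F^2(u)q')\bigr||u_{xx}|+F^2(u)|q'||\Phi''(u)||u_x|\,dx\\
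&\lesssim\cD+\int u^{-\kappa-1}R^2|u_{xx}|+u^{-\kappa}|\Phi''(u)|R^2\,dx .
\end{align*}
By the Cauchy--Schwarz inequality, it remains to prove $\int u^{-\kappa-2}R^4dx\lesssim\cD$. In view of \eqref{JD}, it suffices to show $\int u^{2-\kappa}\rho^2dx\lesssim\cJ$.

Let $f=u^{(2-\kappa)/4}$. The exponent lies in $[\frac7{16},\frac12]$, so that
\[
f(x)\,d(u(x),u(y))\lesssim|f(x)-f(y)| .
\]
Minkowski's inequality gives
\[
\|f^2\rho\|_{L^2}\lesssim\int|z|^{-\frac52}\|f-f(\cdot-z)\|_{L^4}^2\,dz\lesssim\|f_x\|_{L^4}^2\lesssim\cJ^{\frac12},
\]
as required.
\end{proof}

Next, we bound $\Gamma$ from below. For $0<v<w$ set
\[
\gamma(v,w)=\iint_{\{v<\xi<\eta<w\}}\xi^{-2-\kappa}s^2\phi(s)\,d\xi\,d\eta,\qquad\Delta(v,w)=\int_v^w\xi^{-1-\kappa}d\xi=\frac{v^{-\kappa}-w^{-\kappa}}\kappa,
\]
and put $\gamma=\Delta=0$ for $v\ge w$. Then $\Gamma(u)=\iint\omega''(x-y)\gamma(u(x),u(y))\,dx\,dy$.

\begin{lemma}\label{LemDelta}
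We have $\Delta\lesssim\gamma+v^{-\frac{6\kappa}7}\gamma^{\frac17}\lesssim\gamma+v^{-\kappa}$.
\end{lemma}

\begin{proof}
Let $v<w$ and $d=d(v,w)$. In the definition of $\gamma$ we restrict to $\xi<\sqrt{vw}$ and $s<d/2$, and substitute $\eta=\xi e^s$. Since $\xi^{-\kappa}$ is decreasing,
\[
\gamma\ge\int_v^{\sqrt{vw}}\xi^{-1-\kappa}d\xi\int_0^{d/2}s^2\phi(s)\,ds\gtrsim\Delta\,d^6 .
\]
If $d=1$, this reads $\Delta\lesssim\gamma$. Otherwise $\Delta\le v^{-\kappa}d$, and so $\Delta^7\le v^{-6\kappa}\Delta\,d^6\lesssim v^{-6\kappa}\gamma$. The second claimed inequality is Young's.
\end{proof}

\begin{lemma}\label{LemCoerc}
For positive $u\in C^1(\TT)$ with $\int u\,dx\ge M$,
\[
V(u)\le2M^{-\kappa}+C_\ell\,\kappa\,\Gamma(u),
\]
where $C_\ell$ depends only on $\ell$.
\end{lemma}

\begin{proof}
We use Campanato's telescoping argument. Let $h=u^{-\kappa}$ and
\[
\tilde\gamma(x,y)=\gamma(u(x),u(y))+\gamma(u(y),u(x)).
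\]
By Lemma \ref{LemDelta},
\[
|h(x)-h(y)|\lesssim\kappa\bigl(\tilde\gamma+V^{\frac67}\tilde\gamma^{\frac17}\bigr).
\]
If $I$ is a closed interval of length $|I|\le\ell/2$, then \eqref{omega} gives $|I|^{-2}\iint_{I\times I}\tilde\gamma\,dx\,dy\lesssim|I|^{1/2}\Gamma$. By Jensen's inequality,
\[
\frac1{|I|^2}\iint_{I\times I}|h(x)-h(y)|\,dx\,dy\lesssim\kappa|I|^{\frac1{14}}\Xi,\qquad\Xi=\Gamma+V^{\frac67}\Gamma^{\frac17}.
\]
Thus the averages of $h$ over $I$ and over either half of $I$ differ by at most $C\kappa|I|^{1/14}\Xi$. Repeated bisection shows that every value of $h$ on $I$ differs from the average over $I$ by at most $C\kappa\Xi$. We cover $\TT$ by $\lceil2/\ell\rceil$ such intervals and use $\min h\le M^{-\kappa}$ to get
\[
V\le M^{-\kappa}+C\ell^{-1}\kappa\bigl(\Gamma+V^{\frac67}\Gamma^{\frac17}\bigr)\le M^{-\kappa}+\tfrac12V+C_\ell(\kappa+\kappa^7)\Gamma .
\]
The claim follows.
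\end{proof}

\section{It\^o expansion of the interaction functional}\label{AppB}

\begin{lemma}\label{LemNoise}
There is $\ell\in(0,\frac12]$, depending only on $n$ and $\Lambda$, such that for positive $u\in H^3(\TT)$
\begin{align}
\sum_k\cX_k^2\cG&\le SV, & \sum_k(\cX_k\cG)^2&\lesssim SV\cG,\label{noiseG}\\
\sum_k\cX_k^2\cQ&\ge\tfrac12\cN-CSV, & \sum_k(\cX_k\cQ)^2&\lesssim(\cN+SV)\cG .\label{noiseQ}
\end{align}
\end{lemma}

\begin{proof}
Ad \eqref{noiseG}. Integration by parts gives $\cX_k\cG=-\int\sigma_k'P(u)\,dx$. By \eqref{Gprop},
\begin{equation}\label{Pint}
\Bigl(\int P(u)\,dx\Bigr)^2\lesssim V\cG,
\end{equation}
which proves the second inequality. For the first one, we use $\sum_k\sigma_k\sigma_k'=0$ to find
\[
\sum_k\cX_k^2\cG=\sum_k\int\sigma_k'G''(u)F(u)\bigl(\sigma_k'F(u)+\sigma_kF'(u)u_x\bigr)dx=b\int u^{-\kappa}dx .
\]

Ad \eqref{noiseQ}. We introduce the vector fields
\[
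L_k=-\sigma_k(x)F'(\xi)\partial_x+\sigma_k'(x)F(\xi)\partial_\xi-\sigma_k(y)F'(\eta)\partial_y+\sigma_k'(y)F(\eta)\partial_\eta .
\]
Let $h\in C^1(\TT^2\times(0,\infty)^2)$ vanish for $\xi\ge\eta$. We claim that, for positive $u\in C^1(\TT)$,
\begin{equation}\label{transport}
\cX_k\langle h\rangle_u=\langle L_kh\rangle_u .
\end{equation}
Indeed, the $(x,\xi)$-part $L_k^1$ of $L_k$ is divergence free. For fixed $(y,\eta)$, the divergence theorem gives
\[
\iint_{\{\xi>u(x)\}}L_k^1h\,d\xi\,dx=-\int h(x,y,u(x),\eta)\,\partial_x(\sigma_kF(u))\,dx .
\]
After integration over $\{\eta<u(y)\}$, this is the contribution of the boundary $\xi=u(x)$ to $\cX_k\langle h\rangle_u$. In the same way, the $(y,\eta)$-part of $L_k$ gives the contribution of the boundary $\eta=u(y)$.

Let $\omega_\epsilon$ be $\omega$ multiplied by a smooth cut-off at scale $\epsilon$ around $z=0$. Applying \eqref{transport} to $\omega_\epsilon K$ and to $L_k(\omega_\epsilon K)$, and letting $\epsilon\to0$, we obtain
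\[
\cX_k\cQ=\langle L_k(\omega K)\rangle_u,\qquad\cX_k^2\cQ=\langle L_k^2(\omega K)\rangle_u .
\]
Here the left-hand sides converge because $\omega_\epsilon\to\omega$ in $L^1(\TT)$. The right-hand sides converge by dominated convergence, since $\langle|z|^{-5/2}\rangle_u<\infty$.

We have $L_k(x-y)=A_k$, and hence $L_k(\omega K)=\omega'A_kK+\omega L_kK$. By \eqref{omega} and the Cauchy--Schwarz inequality,
\[
\langle|\omega'A_k|K\rangle_u^2\lesssim\langle\omega''A_k^2K\rangle_u\,\cQ .
\]
By \eqref{Kprop}, we also have $\langle\omega|L_kK|\rangle_u\lesssim\|\sigma_k'\|_\infty\int P(u)\,dx$. With \eqref{QG} and \eqref{Pint}, this proves the second inequality in \eqref{noiseQ}.

For the first one, we expand
\[
\sum_kL_k^2(\omega K)=\omega''K\sum_kA_k^2+\omega'K\sum_kL_kA_k+2\omega'\sum_kA_kL_kK+\omega\sum_kL_k^2K .
\]
The first term yields $\cN$. The second term vanishes, because
\[
L_k\bigl(\sigma_k(x)F'(\xi)\bigr)=(\sigma_k\sigma_k')(x)\,\bigl(FF''-(F')^2\bigr)(\xi)
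\]
sums to zero over $k$, and likewise in $(y,\eta)$. For the third term, \eqref{cov} gives
\[
\sum_kA_kL_kK=\cC'(z)\bigl(F(\xi)F'(\eta)\partial_\xi K+F'(\xi)F(\eta)\partial_\eta K\bigr).
\]
By \eqref{Fprop}, \eqref{Kprop} and $|\cC'(z)|\le S|z|$, the third and fourth terms are therefore bounded in modulus by a multiple of
\[
S\,(|z||\omega'|+\omega)\,\xi^{-2-\kappa}\one_{\{0<s<1\}} .
\]
We integrate in $\eta$ and $\xi$, and use Lemma \ref{LemDelta}, \eqref{omega} and \eqref{NGamma}. This gives
\[
\Bigl|\sum_k\cX_k^2\cQ-\cN\Bigr|\lesssim S\iint(|z||\omega'|+\omega)\,\Delta(u(x),u(y))\,dx\,dy\lesssim S\ell^2\Gamma+SV\lesssim\Lambda\ell^2\cN+SV .
\]
It remains to choose $\ell$ as a small multiple of $\Lambda^{-1/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Agresti and M. Sauerbrey, \emph{Well-posedness of the stochastic thin-film equation with an interface potential}, arXiv:2403.12652.

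\bibitem{BFLS} A. J. Babchin, A. L. Frenkel, B. G. Levich and G. I. Sivashinsky, \emph{Nonlinear saturation of Rayleigh--Taylor instability in thin films}, Phys. Fluids 26 (1983).

\bibitem{BBD} E. Beretta, M. Bertsch and R. Dal Passo, \emph{Nonnegative solutions of a fourth-order nonlinear degenerate parabolic equation}, Arch. Ration. Mech. Anal. 129 (1995).

\bibitem{BF} F. Bernis and A. Friedman, \emph{Higher order nonlinear degenerate parabolic equations}, J. Differential Equations 83 (1990).

\bibitem{BP} A. L. Bertozzi and M. C. Pugh, \emph{Long-wave instabilities and saturation in thin film equations}, Comm. Pure Appl. Math. 51 (1998).

\bibitem{BHJ} G. Br\"ull, B. Hilder and J. Jansen, \emph{Thermocapillary thin films: periodic steady states and film rupture}, arXiv:2308.11279.

\bibitem{BCS} A. Burchard, M. Chugunova and B. K. Stephens, \emph{Convergence to equilibrium for a thin film equation on a cylindrical surface}, arXiv:1011.2108.

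\bibitem{DGGG} K. Dareiotis, B. Gess, M. V. Gnann and G. Gr\"un, \emph{Non-negative martingale solutions to the stochastic thin-film equation with nonlinear gradient noise}, Arch. Ration. Mech. Anal. 242 (2021).

\bibitem{DGGS} K. Dareiotis, B. Gess, M. V. Gnann and M. Sauerbrey, \emph{Solutions to the stochastic thin-film equation for initial values with non-full support}, arXiv:2305.06017.

\bibitem{DMS} B. Davidovitch, E. Moro and H. A. Stone, \emph{Spreading of viscous fluid drops on a solid substrate assisted by thermal fluctuations}, Phys. Rev. Lett. 95 (2005).

\bibitem{FG} J. Fischer and G. Gr\"un, \emph{Existence of positive solutions to stochastic thin-film equations}, SIAM J. Math. Anal. 50 (2018).

\bibitem{GG} B. Gess and M. V. Gnann, \emph{The stochastic thin-film equation: existence of nonnegative martingale solutions}, Stochastic Process. Appl. 130 (2020).

\bibitem{GOS} B. Gess, F. Otto and M. Sauerbrey, \emph{Dirichlet form approach to stochastic thin-film equations}, arXiv:2610.42086.

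\bibitem{GS} B. Gess and P. E. Souganidis, \emph{Long-time behavior, invariant measures and regularizing effects for stochastic scalar conservation laws}, arXiv:1411.3939.

\bibitem{GJO} M. Goldman, M. Josien and F. Otto, \emph{New bounds for the inhomogenous Burgers and the Kuramoto--Sivashinsky equations}, Comm. Partial Differential Equations 40 (2015).

\bibitem{GP} F. Golse and B. Perthame, \emph{Optimal regularizing effect for scalar conservation laws}, Rev. Mat. Iberoam. 29 (2013).

\bibitem{GK} G. Gr\"un and L. Klein, \emph{Existence of nonnegative energy-dissipating solutions to a class of stochastic thin-film equations under weak slippage: Part II -- compactly supported initial data}, arXiv:2406.08427.

\bibitem{GMR} G. Gr\"un, K. Mecke and M. Rauscher, \emph{Thin-film flow influenced by thermal noise}, J. Stat. Phys. 122 (2006).

\bibitem{Hammond} P. S. Hammond, \emph{Nonlinear adjustment of a thin annular film of viscous fluid surrounding a thread of another within a circular cylindrical pipe}, J. Fluid Mech. 137 (1983).

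\bibitem{HJ} B. Hilder and J. Jansen, \emph{Positivity of solutions to the thin-film equation for $n\ge\frac{87}{38}$}, arXiv:2612.22845.

\bibitem{KMMS} O. Kapustyan, O. Martynyuk, O. Misiats and O. Stanzhytskyi, \emph{Long time behavior of stochastic thin film equation}, arXiv:2604.10010.

\bibitem{Kar} K. H. Karlsen, \emph{Quantitative compactness estimates for stochastic conservation laws}, arXiv:2301.03452.

\bibitem{LPS} P.-L. Lions, B. Perthame and P. E. Souganidis, \emph{Scalar conservation laws with rough (stochastic) fluxes: the spatially dependent case}, Stoch. Partial Differ. Equ. Anal. Comput. 2 (2014).

\bibitem{PR} R. Pemantle and J. S. Rosenthal, \emph{Moment conditions for a sequence with negative drift to be uniformly bounded in $L^r$}, Stochastic Process. Appl. 82 (1999).

\bibitem{Sau} M. Sauerbrey, \emph{Solutions to the stochastic thin-film equation for the range of mobility exponents $n\in(2,3)$}, arXiv:2310.02765.

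\end{thebibliography}

\end{document}
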